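# Can the quantum state be read from the ontic state?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Theorems on the reality of the quantum state usually conclude that any two distinct pure states have non-overlapping distributions over ontic states $\lambda$. Since there is a continuum of pure states, this does not imply that $\lambda$ determines the quantum state. We prove this stronger conclusion for a system with an infinite dimensional Hilbert space. There is a single measurable function of $\lambda$ which, for every pure state, almost surely equals the state that was prepared. We use neither Hardy's ontic indifference nor preparation independence. Our key assumption is that, after a random unitary on $N$ levels, the ontic state retains only $o(N)$ bits about that unitary beyond the resulting quantum state. This is automatic if each pure state has just one distribution. The result also survives noise. If the model reproduces quantum probabilities only to within $\varepsilon$, and retains $o(\sqrt N/\log N)$ bits, then the exact quantum state can still be read from $\lambda$ with probability at least $1-\varepsilon$. This probability is optimal.

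## 1 Introduction

Suppose that a system has an underlying state of reality $\lambda$, its *ontic state*, and that preparing a quantum state $\psi$ produces a probability distribution $\mu_\psi$ over ontic states. One would like to call $\psi$ real if it can be deduced from $\lambda$. The standard criterion, due to Harrigan and Spekkens [1], concerns pairs of states. A model is *$\psi$-ontic* if $\mu_\psi$ and $\mu_\varphi$ do not overlap (are mutually singular) whenever $\psi\ne\varphi$.

Pusey, Barrett and Rudolph [2] derived this property from preparation independence. Hardy [3] derived it for a single system of arbitrarily large dimension from *ontic indifference*. This is the assumption that a transformation fixing a quantum state can be carried out without changing the ontic states in its support. The strongest result of this kind known to us is that of Saha, Ray, Manna and Leifer [4, Theorem 6], who need neither assumption. They show that a model is $\psi$-ontic if it reproduces quantum theory exactly, gives each pure state a single distribution, and represents channels into systems of arbitrarily large dimension by stochastic maps.

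Three questions remain.

1. *Does $\lambda$ determine $\psi$?* Non-overlap separates each pair of states up to a set of probability zero, but there are uncountably many pairs. Hermens [5] has stressed that the step from non-overlap to determination is not valid. In Sec. 3 we give a $\psi$-ontic model, with unitary dynamics and ontic indifference, in which every rule for deducing a random $\psi$ from $\lambda$ fails almost surely.
2. *What if the model is only approximately right?* An error of one percent might seem to allow a model to store the quantum state to a precision of only one percent.
3. *What if the distribution depends on how the pure state was made?* Some restriction is needed, but allowing no dependence at all is a strong one.

We answer these questions together. We construct a function that reads the quantum state from the ontic state. It almost surely never names a wrong state, although in an inexact model it may decline to answer. In place of ontic indifference we assume *forgetfulness*, which limits how much the ontic state records about the way the quantum state was produced.

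The idea is to scramble the system with a random unitary on many levels. The way the resulting ontic state would respond to measurements singles out an extremely small set of quantum states, which is substantially present near the scrambled state. The scrambled versions of the other candidates lie in random directions and miss this set. The main work is to treat all the candidates at once.

Section 2 states the assumptions and the theorems, and Sec. 3 gives the example. Section 4 contains the general proof, and Sec. 5 obtains the optimal bound for inexact models. Finite dimensional systems are treated in Sec. 6. In Sec. 7 we show what happens when forgetfulness fails.

## 2 Assumptions

Consider a particle that can occupy boxes $n=1,2,\dots$, so that its Hilbert space $\mathcal H$ has orthonormal basis $\{|n\rangle\}$. A *state* is a unit vector up to phase. For a finite set $S$ of boxes, $\mathcal H_S$ is their span. The group $\mathrm U(S)$ consists of the unitaries on $\mathcal H_S$, extended by the identity on the other boxes. Random unitaries are Haar distributed, and logarithms are natural.

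**Realism.** There is a measurable space $\Lambda$ of ontic states. Each preparation $P$ of a state $\psi_P$ produces a probability measure $\mu_P$ on $\Lambda$. Different preparations of the same state may produce different measures.

**Dynamics.** Each $U\in\mathrm U(S)$ is represented by a Markov kernel $\Gamma_U(d\lambda'|\lambda)$, jointly measurable in $U$ and $\lambda$. It takes $\mu_P$ to a measure $\mu_P\Gamma_U$.

**Accuracy.** For $W\in\mathrm U(S)$, consider the measurement with an outcome $n$ for each vector $W|n\rangle$, $n\in S$, and one more outcome $*$ for $\mathcal H_S^\perp$. The ontic state gives outcome probabilities $\xi(n|\lambda,W)$, jointly measurable in $\lambda$ and $W$. The model has *error $\varepsilon$* if, for all $P,S,U,W$, the outcome distribution obtained from $\mu_P\Gamma_U$ is within total variation distance $\varepsilon$ of the Born distribution for $U\psi_P$. It is *exact* if $\varepsilon=0$.

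Joint measurability allows the settings of the apparatus to be chosen at random. We assume nothing about how $\mu_P$ varies with $P$.

To state the key assumption, fix $P$ and $S$, and write $\psi=\psi_P$. Let $V$ be random in the subgroup of $\mathrm U(S)$ that fixes the vector $\psi$. Define two laws for the pair $(U,\lambda')$:

$$
\mathbb P(dU,d\lambda')=dU\,(\mu_P\Gamma_U)(d\lambda'),\qquad
\mathbb Q(dU,d\lambda')=dU\int dV\,(\mu_P\Gamma_{UV})(d\lambda'). \tag{1}
$$

The relative entropy $D(\mathbb P\|\mathbb Q)$ is the conditional mutual information $I(U;\lambda'\,|\,U\psi)$. It measures what the final ontic state records about $U$ beyond the final state vector. The *memory* $m(N)$ of the model is its supremum over all $P$ and all $S$ with $|S|=N$.

**Forgetfulness.** $m(N)=o(N)$ as $N\to\infty$.

If each pure state has a single distribution, as in [3, 4], then $\mu_\psi\Gamma_U=\mu_{U\psi}$. Hence $\mathbb P=\mathbb Q$ and the memory is zero. More generally, if each state can have at most $k$ distributions, then $m(N)\le\log k$. Unlike ontic indifference, forgetfulness lets a unitary that fixes $\psi$ move the ontic states, and even change their distribution.

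A *readout* is a measurable function $\Psi$ on $\Lambda$, whose values are states or the symbol "?", such that

$$
\Psi(\lambda)\in\{\psi_P,\,?\}\quad\mu_P\text{-almost surely, for every }P.
$$

It has *success at least $q$* if $\mu_P(\Psi=\psi_P)\ge q$ for every $P$.

**Theorem 1.** *Every exact forgetful model has a readout with success $1$. More generally, there is a universal function $g$, with $g(\varepsilon)\to g(0)=0$ as $\varepsilon\to0$, such that every forgetful model with error $\varepsilon$ has a readout with success at least $1-g(\varepsilon)$.*

**Theorem 2.** *Every model with error $\varepsilon$ and $m(N)=o(\sqrt N/\log N)$ has a readout with success at least $1-\varepsilon$.*

The number $1-\varepsilon$ in Theorem 2 cannot be increased, even at zero memory (Sec. 5). In the second statement of Theorem 1, memory $o(N)$ cannot be replaced by $O(N)$ (Sec. 7).

Pairwise statements follow at once. Under Theorem 2, the event $\{\Psi=\psi\}$ has probability at least $1-\varepsilon$ for a preparation of $\psi$ and probability zero for a preparation of any other state. So the overlap of the two distributions, defined as one minus their total variation distance, is at most $\varepsilon$, however close the two states are.

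## 3 Qubit example

We first show that non-overlap does not provide a readout. Represent qubit states by unit Bloch vectors $\boldsymbol\psi$. In the model of Kochen and Specker [6], the ontic state is a unit vector $\mathbf v$ with density $\frac1\pi\max(\boldsymbol\psi\cdot\mathbf v,0)$. A spin measurement along $\mathbf a$ returns the sign of $\mathbf a\cdot\mathbf v$. This reproduces the Born rule, and all nonorthogonal states overlap.

Now add a second unit vector $\mathbf n$, drawn independently and uniformly from the great circle perpendicular to $\boldsymbol\psi$. Measurements ignore $\mathbf n$, and unitaries rotate both vectors. Each state still has a single distribution.

The new model is $\psi$-ontic. Antipodal Bloch vectors put $\mathbf v$ in disjoint hemispheres. Any other two distinct states put $\mathbf n$ on circles that meet in only two points.

Nevertheless, $(\mathbf v,\mathbf n)$ does not determine the state. Choose $\boldsymbol\psi$ uniformly at random. Given $\mathbf n$, it is uniform on the great circle perpendicular to $\mathbf n$. Given $\mathbf v$ as well, it has density $\frac12\cos\alpha$ on half of that circle, where $\alpha$ is the angle from the projection of $\mathbf v$. Thus any guess based on the ontic state is exactly right with probability zero. It lies within a small Bloch angle $t$ of the truth with probability at most $t$.

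We can impose ontic indifference too. Change each nontrivial rotation, with axis $\mathbf a$, so that it leaves $(\mathbf v,\mathbf n)$ fixed whenever $\mathbf n\cdot\mathbf a=0$. It now acts trivially on the supports of the states $\pm\mathbf a$. For every other state it has changed only on a set of probability zero, so all distributions and predictions are as before.

There is no conflict with [3]. The argument there takes an outcome of zero quantum probability to be impossible at *every* point of the support. The Born rule requires this only at almost every point, and in that form Hardy's theorem gives pairwise non-overlap [7, Sec. 9].

## 4 General proof

Throughout, $N=|S|$ and $\sigma$ is the uniform probability measure on the states of $\mathcal H_S$. We write $\theta(u,v)=\arccos|\langle u|v\rangle|$. For fixed $x$ and uniform $y$, the fidelity $t=|\langle x|y\rangle|^2$ has density $(N-1)(1-t)^{N-2}$. Equivalently, a ball of angular radius $\theta$ has measure $\sin^{2N-2}\theta$. The standard concentration and entropy inequalities that we use can be found in [8].

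### 4.1 Each ontic state selects a small set of quantum states

Let $\gamma\in\{\frac12,1\}$. A *localizer* with exponent $\gamma$ and reliability $q$ consists of constants $c,\beta\in(0,1]$ and, for every $S$ with $N$ sufficiently large, sets $A_\lambda$ of states of $\mathcal H_S$. We require $\{(y,\lambda):y\in A_\lambda\}$ to be measurable, and:

- **(L1)** $\sigma(A_\lambda)\le\exp(-cN^\gamma)$ for every $\lambda$.
- **(L2)** For all $P$, all $U\in\mathrm U(S)$ and all states $y$ of $\mathcal H_S$ with $|\langle y|U\psi_P\rangle|^2\ge1-\beta$, an ontic state $\lambda'$ drawn from $\mu_P\Gamma_U$ satisfies $y\in A_{\lambda'}$ with probability at least $q$.

**Lemma 3.** *For each $\eta\in(0,1)$ there is a number $M(\eta)$ such that every model with error $\varepsilon$ has a localizer with exponent $1$ and reliability $1-7\eta-(M+1)\varepsilon$.*

The proof uses the fact that the outcome of a random measurement avoids having a very small amplitude on the true state. It does not avoid this for an unrelated state.

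*Proof.* Let $\zeta$ be a standard complex Gaussian, with density $e^{-|z|^2}/\pi$. We first construct a radial, compactly supported, Lipschitz function $\phi:\mathbb C\to[-M,1]$ such that

$$
\mathbb E\,|\zeta|^2\phi(\zeta)\ge1-\eta,\qquad
\mathbb E\,\phi(b+s\zeta)\le\eta\quad\text{for all } b\in\mathbb C,\ \tfrac12\le s^2\le1. \tag{2}
$$

Let $\phi_r$ equal $1$ for $|z|\le r$, equal $0$ for $|z|\ge2r$, and be linear in $|z|$ in between. Choose $r$ so that $\mathbb E|\zeta|^2\phi_r(\zeta)\ge1-\eta/2$. Then choose $B$ so that $\mathbb E\phi_r(b+s\zeta)\le\eta$ whenever $|b|\ge B$.

For $|b|\le B$ and $\tau\le1$ we have $\mathbb E\phi_\tau(b+s\zeta)\ge\tau^2e^{-2(B+1)^2}$. Put $M=\tau^{-2}e^{2(B+1)^2}$ and $\phi=\phi_r-M\phi_\tau$. This gives the second inequality in (2). Since $M\,\mathbb E|\zeta|^2\phi_\tau(\zeta)\le16M\tau^4$, the first holds when $\tau$ is small enough. Let $L$ be the Lipschitz constant of $\phi$.

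Given $\lambda$, draw a random $W\in\mathrm U(S)$ and an outcome $n$ from $\xi(\cdot|\lambda,W)$. Let $\nu_\lambda$ be the law of the state $e=W|n\rangle$, with the outcome $*$ discarded. It has total mass at most $1$, and $\nu_\lambda\le N\sigma$ because $\xi\le1$. Define

$$
F_\lambda(z)=\int\phi(\langle e|z\rangle)\,d\nu_\lambda(e)\quad(z\in\mathcal H_S),\qquad
A_\lambda=\{y:F_\lambda(\sqrt N\,y)>4\eta\}.
$$

*Proof of (L1).* The operator $\Omega=\int|e\rangle\langle e|\,d\nu_\lambda$ has trace at most $1$. So its spectral projector $\Pi$ for eigenvalues above $4/N$ has rank at most $N/4$. Let $G$ be a standard complex Gaussian vector in $\mathcal H_S$, and condition on $\Pi G$. Then $\langle e|G\rangle$ has the law of $b+s\zeta$ with $s^2=1-\|\Pi e\|^2$. By (2),

$$
\mathbb E[F_\lambda(G)\mid\Pi G]\le\eta+N\sigma\{e:\|\Pi e\|^2>\tfrac12\}\le2\eta
$$

for large $N$. The last step is Lévy's concentration inequality, applied to the $1$-Lipschitz function $\|\Pi e\|$, whose mean is at most $\frac12$.

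If $\Pi v=0$, the Cauchy–Schwarz inequality gives

$$
|F_\lambda(z+v)-F_\lambda(z)|\le L\langle v|\Omega|v\rangle^{1/2}\le2L\|v\|/\sqrt N .
$$

Gaussian concentration, conditional on $\Pi G$, now yields $\Pr[F_\lambda(G)>3\eta]\le\exp(-\eta^2N/4L^2)$.

Write $G=\|G\|y$, where $y$ is uniform and independent of $\|G\|$. Since $\phi$ is Lipschitz and compactly supported, $\sup_z|\phi(tz)-\phi(z)|\le\eta$ for $t$ near $1$. For large $N$, the ratio $\|G\|/\sqrt N$ is that near to $1$ with probability at least $\frac12$. Hence $\sigma(A_\lambda)\le2\exp(-\eta^2N/4L^2)$.

*Proof of (L2).* Choose $\beta$ so that $(M+1)\sqrt\beta=\eta$. For each $W$, the outcome distribution from $\mu_P\Gamma_U$ is within $\varepsilon+\sqrt\beta$ of the Born distribution for $y$. Therefore

$$
\mathbb E\,F_{\lambda'}(\sqrt N y)\ge\int N|\langle e|y\rangle|^2\,\phi(\sqrt N\langle e|y\rangle)\,d\sigma(e)-(M+1)\varepsilon-\eta .
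$$

The integral does not depend on $y$ and tends to $\mathbb E|\zeta|^2\phi(\zeta)$. It is thus at least $1-2\eta$ for large $N$. Finally, $F_{\lambda'}(\sqrt Ny)\le4\eta+\mathbf 1[y\in A_{\lambda'}]$. ∎

### 4.2 A score that falls in random directions

We next turn a small set into a function on states. Call a nonnegative function $f$ *regular* if

$$
f(u)\le e^{N^2\theta(u,u')}f(u')\quad\text{for all states }u,u'\text{ of }\mathcal H_S .
$$

For a measurable set $A$ of states, put

$$
f_A(x)=\int_A b(x,y)\,d\sigma(y),\qquad
b(x,y)=\frac{\exp(N^2|\langle x|y\rangle|^2)}{\int\exp(N^2|\langle x|y'\rangle|^2)\,d\sigma(y')}.
$$

The denominator does not depend on $x$. So $0\le f_A\le1$ and $\int f_A\,d\sigma=\sigma(A)$. Also $f_A$ is regular, because the fidelity with $y$ is $1$-Lipschitz for the angle $\theta$. Under $b(x,y)\,d\sigma(y)$, the variable $1-|\langle x|y\rangle|^2$ has a Gamma law of shape $N-1$ and rate $N^2$, conditioned to be at most $1$. Hence

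$$
\int\bigl(1-|\langle x|y\rangle|^2\bigr)\,b(x,y)\,d\sigma(y)\le1/N. \tag{3}
$$

Fix $\delta\in(0,\frac12]$. Consider the random step from $x$ to $\sqrt t\,x+\sqrt{1-t}\,v$, where $t$ is uniform on $[0,1-\delta]$ and $v$ is a uniform unit vector of $\mathcal H_S$ orthogonal to $x$. Let $Kf(x)$ be the mean of $f$ after this step.

The operator $K$ preserves regularity. To see this, choose phases so that $\langle u|u'\rangle\ge0$, and let $R$ be the plane rotation taking $u$ to $u'$. Its eigenvalues are $1$ and $e^{\pm i\theta(u,u')}$, so it moves every state by at most $\theta(u,u')$. It also carries the random step from $u$ to the random step from $u'$.

**Lemma 4.** *Fix $\delta$, $c$ and $\gamma$. There is $c'>0$ such that, for all large $N$, the following holds with*

$$
\kappa=c'N\ \text{ if }\gamma=1,\qquad \kappa=c'\sqrt N/\log N\ \text{ if }\gamma=\tfrac12 .
$$

*There is an integer $J$ such that, whenever $\sigma(A)\le\exp(-cN^\gamma)$, the score*

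$$
h_A=\sum_{j=0}^{J-1}e^{2\kappa j}K^jf_A
$$

*is regular, is at least $f_A$, and satisfies*

$$
Kh_A\le e^{-2\kappa}(h_A+1). \tag{4}
$$

*Proof.* Write $f=f_A$, $\ell=cN^\gamma$ and $a=\sqrt{\ell/4N}\le\frac12$. Set

$$
J=\Bigl\lceil\frac2\delta\log\frac6a\Bigr\rceil,\qquad p=\Bigl\lfloor\frac{\delta^2a^2(N-1)}{144}\Bigr\rfloor .
$$

We will show that $K^Jf$ is uniformly small.

Let $x=x_0,x_1,\dots$ be the walk made of the random steps, and let $v_j$ be the direction used in step $j$. Then

$$
|\langle x|x_j\rangle|\le(1-\delta/2)\,|\langle x|x_{j-1}\rangle|+|\langle x|v_j\rangle| .
$$

Given the past, $v_j$ is uniform in a space of dimension $N-1$. So

$$
\mathbb E|\langle x|v_j\rangle|^{2p}\le\frac{p!\,(N-2)!}{(N-2+p)!}\le\Bigl(\frac p{N-1}\Bigr)^p .
$$

By Minkowski's inequality, the $L^{2p}$ norm of $\langle x|x_J\rangle$ is at most

$$
e^{-\delta J/2}+\frac2\delta\sqrt{\frac p{N-1}}\le\frac a3 .
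$$

Markov's inequality then gives $\Pr[|\langle x|x_J\rangle|>a]\le e^{-2p}$.

Let $\bar f(\theta)$ be the average of $f$ over the states at angle $\theta$ from $x$. Suppose $\cos\theta\le a$, so that $\pi/3\le\theta\le\pi/2$, and put $s=N^{-2}$. Regularity gives $\bar f(\theta')\ge\bar f(\theta)/e$ for $\theta'\in[\theta-s,\theta]$. This shell has measure

$$
\sin^{2N-2}\theta-\sin^{2N-2}(\theta-s)\ \ge\ \sin^{2N-4}\theta\,\sin s\,\sin(2\theta-s)\ \ge\ \tfrac12N^{-4}e^{-2Na^2}.
$$

Since $\int f\,d\sigma\le e^{-\ell}$ and $2Na^2=\ell/2$, we obtain $\bar f(\theta)\le6N^4e^{-\ell/2}$.

The law of $x_J$ is invariant under unitaries fixing $x$. Therefore, for large $N$,

$$
K^Jf(x)=\mathbb E\,\bar f\bigl(\theta(x,x_J)\bigr)\le e^{-2p}+6N^4e^{-\ell/2}\le e^{-\delta^2\ell/300}.
$$

Now $J$ is constant if $\gamma=1$ and is $O(\log N)$ if $\gamma=\frac12$. We can thus choose $c'$ so that $2\kappa J\le\delta^2\ell/300$. Then

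$$
Kh_A=e^{-2\kappa}\bigl(h_A-f+e^{2\kappa J}K^Jf\bigr)\le e^{-2\kappa}(h_A+1).
$$

The other two properties are immediate from the definition of $h_A$. ∎

### 4.3 Constructing the readout

**Proposition 5.** *Suppose a model has localizers with exponent $\gamma$ and reliabilities $q_1,q_2,\dots$. Suppose also that $m(N)=o(N)$ if $\gamma=1$, or that $m(N)=o(\sqrt N/\log N)$ if $\gamma=\frac12$. Then the model has a readout with success at least $\sup_kq_k$.*

*Proof.* For each $d\ge2$ we define a positive operator $\rho_d(\lambda)$ on the span $\mathcal H_d$ of the first $d$ boxes. The readout will be obtained from a limit of these operators.

*Step 1: definition of $\rho_d$.* Assign one of the localizers to each $d$, in such a way that each is used infinitely often. Let $q,c,\beta$ belong to the one assigned to $d$, and put $\delta=2^{-d}$. We choose $N>d$ large enough for the estimates below. All the conditions on $N$ will be independent of the preparation.

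Fix $N^5$ sets $S$ of size $N$. Each consists of the first $d$ boxes and $N-d$ further boxes, and no further box belongs to two of the sets.

Given $\lambda$, choose one of these sets at random. Then choose a random $U\in\mathrm U(S)$ and draw $\lambda'$ from $\Gamma_U(\cdot|\lambda)$. Let $f$ and $h$ be the functions of Sec. 4.2 for the set $A_{\lambda'}$. With $\sigma_d$ the uniform measure on the states of $\mathcal H_d$, define

$$
Z=\int h(Uu)\,d\sigma_d(u),\qquad
\omega=\frac{1}{N^{-4d}+Z}\int|u\rangle\langle u|\,h(Uu)\,d\sigma_d(u).
$$

Let $\rho_d(\lambda)$ be the mean of $\omega$ over $S$, $U$ and $\lambda'$. It is a measurable function of $\lambda$ alone, and its trace is at most $1$.

*Step 2: most sets $S$ are good.* Fix a preparation $P$ of $\psi$. Let $w_d$ and $w_S$ be the squared norms of the projections of $\psi$ onto $\mathcal H_d$ and $\mathcal H_S$. Let $\psi_d$ and $x$ be the corresponding normalized projections. We consider only those $d$ with $w_d\ge\frac12$, which excludes finitely many.

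We have $\sin^2\theta(x,\psi_d)\le2(w_S-w_d)$, and the right side sums over the sets $S$ to at most $1$. Call $S$ *good* if $\theta(x,\psi_d)\le N^{-2}$. By Markov's inequality and $\theta\le\frac\pi2\sin\theta$, the set $S$ is good with probability at least $1-3/N$.

*Step 3: the trace is large.* Fix a good $S$. The states $u$ of $\mathcal H_d$ within angle $N^{-2}$ of $\psi_d$ have measure $\sin^{2d-2}(N^{-2})$, and they satisfy $h(Uu)\ge e^{-2}h(Ux)$. For large $N$ it follows that

$$
Z\ge N^{-4d}\cdot N\,h(Ux). \tag{5}
$$

Since $h\ge f$ and $0\le f\le1$,

$$
\operatorname{tr}\omega\ge\frac{Nf(Ux)}{1+Nf(Ux)}\ge f(Ux)-\frac1N .
$$

Suppose that $w_d\ge1-\beta/2$. For $y$ in $\mathcal H_S$ we have $|\langle y|U\psi\rangle|^2=w_S|\langle y|Ux\rangle|^2$. So (L2) applies to every $y$ with $|\langle y|Ux\rangle|^2\ge1-\beta/2$. By (3), these $y$ carry all but $2/(\beta N)$ of the measure $b(Ux,y)\,d\sigma(y)$. Hence $\mathbb E f(Ux)\ge q-2/(\beta N)$. Averaging over $S$ and taking $N$ large, we get

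$$
\int\operatorname{tr}\rho_d\,d\mu_P\ge q-\delta\qquad\text{whenever }w_d\ge1-\beta/2. \tag{6}
$$

*Step 4: wrong states have little weight.* Again fix a good $S$. Let $\mathcal F$ be the set of states $u$ of $\mathcal H_d$ with $|\langle u|\psi_d\rangle|^2\le1-\delta$, and put

$$
X=\frac1{N^{-4d}+Z}\int_{\mathcal F}h(Uu)\,d\sigma_d(u)\in[0,1].
$$

Let $R\in\mathrm U(S)$ be the plane rotation taking $\psi_d$ to $x$. It moves each state by at most $N^{-2}$. Regularity and (5) give

$$
X\le\frac{e\,N^{4d}}{1+h(Ux)}\int_{\mathcal F}h(URu)\,d\sigma_d(u). \tag{7}
$$

We first bound the mean of $X$ under the law $\mathbb Q$ of (1). A unitary $V\in\mathrm U(S)$ fixes $\psi$ exactly when it fixes $x$. For such $V$, the pairs $(U,\lambda')$ and $(UV,\lambda')$ have the same law under $\mathbb Q$. We may therefore replace $U$ by $UV$ on the right of (7) and average over $V$.

This does not change the denominator, since $h$ depends only on $S$ and $\lambda'$. The state $VRu$ is uniform among the states having fidelity $t=|\langle u|\psi_d\rangle|^2$ with $x$. Under $\sigma_d$, the variable $t$ has density $(d-1)(1-t)^{d-2}\le d$. So the averaged integral in (7) is at most $d\,Kh(Ux)$. By (4),

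$$
\mathbb E_{\mathbb Q}X\le e\,d\,N^{4d}e^{-2\kappa}\le e^{-\kappa}
$$

for large $N$.

The actual law of $(U,\lambda')$ is $\mathbb P$. The variational inequality for relative entropy, together with $e^{\kappa X}\le1+e^\kappa X$, gives

$$
\kappa\,\mathbb E_{\mathbb P}X\le D(\mathbb P\|\mathbb Q)+\log\mathbb E_{\mathbb Q}e^{\kappa X}\le m(N)+\log2 .
$$

By hypothesis $m(N)=o(\kappa)$, so $\mathbb E_{\mathbb P}X\le\delta$ for large $N$. This is the only use of the bound on the memory.

Now $\operatorname{tr}\omega-\langle\psi_d|\omega|\psi_d\rangle\le\delta+X$. Averaging over $S$, with $3/N\le\delta$, we obtain

$$
\int\bigl(\operatorname{tr}\rho_d-\langle\psi_d|\rho_d|\psi_d\rangle\bigr)\,d\mu_P\le3\cdot2^{-d}. \tag{8}
$$

*Step 5: the limit.* Put $\tau(\lambda)=\limsup_d\operatorname{tr}\rho_d(\lambda)$. If $\tau(\lambda)>0$, consider the operators $\rho_d/\operatorname{tr}\rho_d$ along those $d$ with $\operatorname{tr}\rho_d>\tau/2$. If they converge in trace norm to a rank one projector, let $\Psi(\lambda)$ be the corresponding state. In every other case let $\Psi(\lambda)=\,?$. This function is measurable, and its definition does not involve the preparation.

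The integrands in (8) are nonnegative and their integrals are summable, so they tend to zero $\mu_P$-almost surely. Since $\psi_d\to\psi$, it follows that

$$
\operatorname{tr}\rho_d-\langle\psi|\rho_d|\psi\rangle\to0\quad\text{almost surely}.
$$

Thus, almost surely, $\Psi=\psi$ where $\tau>0$ and $\Psi=\,?$ where $\tau=0$. So $\Psi$ is a readout.

Each localizer is used for infinitely many $d$, and $w_d\to1$. By the reverse Fatou lemma and (6),

$$
\mu_P(\tau>0)\ge\int\tau\,d\mu_P\ge\limsup_d\int\operatorname{tr}\rho_d\,d\mu_P\ge\sup_kq_k.\qquad∎
$$

*Proof of Theorem 1.* Apply Proposition 5 to the localizers of Lemma 3 with $\eta=1/k$. This gives the theorem with

$$
g(\varepsilon)=\inf_{k\ge2}\bigl[\,7/k+(M(1/k)+1)\,\varepsilon\,\bigr].\qquad∎
$$

## 5 Proof of the optimal bound for inexact models

Lemma 3 multiplies the error by a large constant. To avoid this loss we use a prediction that is nearly certain: a state close to a given subspace is found in that subspace.

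We need a sampling estimate. Klartag and Regev [9] proved that a random subspace samples a subset of the real sphere accurately. The following is a complex version in the mean, and we follow their plan of removing one dimension at a time. The letter $C$ denotes universal constants, and $\sigma_E$ is the uniform measure on the states of a subspace $E$.

**Lemma 6.** *Let $A$ be a set of states of $\mathbb C^N$ of measure $\alpha>0$. If $E$ is a random subspace of dimension $r\ge2$, then*

$$
\mathbb E\Bigl|\frac{\sigma_E(A)}\alpha-1\Bigr|\le\frac{C\log(e/\alpha)}{\sqrt r}.
$$

*Proof.* Put $\ell=\log(e/\alpha)$. First take $A$ in $\mathbb C^n$, let $H$ be a random hyperplane, and put $Y=\sigma_H(A)/\alpha$. We claim that

$$
\mathbb E\sqrt Y\ge1-C\ell^2/n^2. \tag{9}
$$

By enlarging $C$ we may assume $\ell\le n/16$. Put $p=2\lceil\ell\rceil$, so that $p\le4\ell\le n/4$. By Hölder's inequality, the average of any function over $A$ is at most $\alpha^{-1/p}\le e$ times its $L^p(\sigma)$ norm.

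Two independent uniform states of $H$ have a unitarily invariant joint law. Their fidelity has density $(n-2)(1-t)^{n-3}$, in place of $(n-1)(1-t)^{n-2}$. So, with $x,y$ independent and uniform in $A$, and $t=|\langle x|y\rangle|^2$,

$$
\mathbb EY^2=\frac{n-2}{n-1}\,\mathbb E\frac1{1-t}=\frac{n-2}{n-1}\,\mathbb E\Bigl[1+t+\frac{t^2}{1-t}\Bigr].
$$

Let $\Delta=\mathbb E|x\rangle\langle x|-\mathbb 1/n$, with Hilbert–Schmidt norm $\|\Delta\|_2$. Then $\mathbb Et=1/n+\|\Delta\|_2^2$. Since $\mathbb EY=1$ and $(n-2)(n+1)\le n(n-1)$,

$$
\operatorname{Var}Y\le\|\Delta\|_2^2+\mathbb E\frac{t^2}{1-t}. \tag{10}
$$

Consider the first term. For a standard complex Gaussian vector $G$, the quantity $\langle G|\Delta|G\rangle$ is a sum of independent centred exponential variables, weighted by the eigenvalues of $\Delta$. By Bernstein's inequality its $L^p$ norm is at most $Cp\|\Delta\|_2$. The variable $\|G\|^2$ has mean $n$ and is independent of the direction of $G$. So $\langle x|\Delta|x\rangle$ has $L^p(\sigma)$ norm at most $Cp\|\Delta\|_2/n$. Its average over $A$ equals $\|\Delta\|_2^2$. Hence $\|\Delta\|_2\le Cp/n$.

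For the second term, fix $x$. Then

$$
\int\Bigl(\frac{t^2}{1-t}\Bigr)^pd\sigma(y)=\frac{(n-1)\,(2p)!\,(n-2-p)!}{(n-1+p)!}\le\Bigl(\frac{4p}n\Bigr)^{2p},
$$

so this term is at most $e(4p/n)^2$. Thus (10) gives $\operatorname{Var}Y\le C\ell^2/n^2$. The inequality $\sqrt Y\ge1+\frac12(Y-1)-\frac12(Y-1)^2$ now proves (9).

Next obtain $E$ from a chain $\mathbb C^N=E_N\supset\dots\supset E_r=E$, in which each space is a random hyperplane of the one before. Put $Z_n=\sigma_{E_n}(A)/\alpha$, so that $\mathbb EZ_n=1$. Applying (9) inside $E_n$ gives

$$
\mathbb E\sqrt{Z_{n-1}}\ge\mathbb E\sqrt{Z_n}-\frac C{n^2}\,\mathbb E\Bigl[\sqrt{Z_n}\,\log^2\frac e{\alpha Z_n}\Bigr],
$$

where the bracket is zero if $Z_n=0$. The logarithm lies between $1$ and $\ell+\max(0,-\log Z_n)$, and $\sqrt z\log^2z$ is bounded on $(0,1]$. So the last expectation is at most $C\ell^2$.

Summing over $n>r$, we get $\mathbb E(\sqrt{Z_r}-1)^2=2-2\mathbb E\sqrt{Z_r}\le C\ell^2/r$. The lemma follows from the Cauchy–Schwarz inequality, since $\mathbb E(\sqrt{Z_r}+1)^2\le4$. ∎

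**Lemma 7.** *For each integer $k\ge2$, every model with error $\varepsilon$ has a localizer with exponent $\frac12$ and reliability $1-\varepsilon-3/k$.*

*Proof.* Choose disjoint sets $T_1,\dots,T_k\subset S$, each of size $r=\lfloor N/k\rfloor$. Given a state $y$ of $\mathcal H_S$, make the following test. Choose $i\in\{1,\dots,k\}$ uniformly, choose a uniform unit vector $z\in\mathcal H_{T_i}$, and choose $W$ uniformly among the elements of $\mathrm U(S)$ with $Wz=y$. The test is passed if the measurement specified by $W$ gives an outcome in $T_i$.

Let $s_\lambda(y)$ be the probability that $\lambda$ passes, and put $A_\lambda=\{y:s_\lambda(y)>2/k\}$.

Take $\beta=1/k$. In the test, $y$ lies in $W\mathcal H_{T_i}$. So a quantum state having fidelity at least $1-\beta$ with $y$ passes with probability at least $1-1/k$. In the situation of (L2), therefore, $\mathbb E\,s_{\lambda'}(y)\ge1-1/k-\varepsilon$. Since $s_{\lambda'}(y)\le2/k+\mathbf 1[y\in A_{\lambda'}]$, this proves (L2).

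For (L1), suppose $\alpha=\sigma(A_\lambda)>0$. If $y$ is uniform, then $W$ is Haar distributed and independent of $(i,z)$. Given $i$ and $W$, the state $y$ is then uniform in $W\mathcal H_{T_i}$. Hence

$$
\frac2k\le\frac1\alpha\int_{A_\lambda}s_\lambda\,d\sigma
=\frac1k\sum_i\mathbb E_W\Bigl[\xi(T_i|\lambda,W)\,\frac{\sigma_{W\mathcal H_{T_i}}(A_\lambda)}\alpha\Bigr]
\le\frac1k+\frac{C\log(e/\alpha)}{\sqrt r}.
$$

The last step uses $\sum_i\xi(T_i|\lambda,W)\le1$ and Lemma 6. Thus $\alpha\le\exp\bigl(1-\sqrt r/(Ck)\bigr)$, which gives (L1). ∎

Theorem 2 follows from Lemma 7 and Proposition 5.

To see that it is optimal, let the ontic state be $\psi$ itself with probability $1-\varepsilon$, and a blank symbol otherwise. States evolve and respond as in quantum theory. The blank is fixed by all unitaries and always gives the outcome $*$. This model has zero memory and error $\varepsilon$. Any function of the ontic state has only one value on the blank. So, for all but at most one $\psi$, it equals $\psi$ with probability at most $1-\varepsilon$.

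## 6 Systems with finite Hilbert space dimension

Let a finite dimensional system have its own ontic space $\Lambda_0$. Suppose its state can be transferred into $\mathcal H$ by an isometry $\iota$, for instance by attaching an ancilla. We take this to mean that there is a Markov kernel $T$ from $\Lambda_0$ to $\Lambda$ which turns each preparation of $\psi$ into a preparation of $\iota\psi$.

Given a readout $\Psi$ on $\Lambda$ with success at least $q$, put

$$
\rho(\lambda_0)=\int_{\Psi\ne?}\iota^\dagger|\Psi(\lambda)\rangle\langle\Psi(\lambda)|\iota\ T(d\lambda|\lambda_0).
$$

When $\psi$ is prepared, this is almost surely a multiple of $|\psi\rangle\langle\psi|$. The multiple lies in $[0,1]$ and has mean at least $q$. Normalizing $\rho$ where it has rank one therefore gives a readout on $\Lambda_0$ with success at least $q$. So both theorems hold for the ontic state of the small system alone. The corresponding step in [3] assumed instead that ontic supports of product states are Cartesian products.

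It is also enough to have such transfers into systems of every large finite dimension $N$, as in [4]. In Proposition 5, keep $d$ equal to the dimension of the small system and carry out stage $j$ with $\delta=2^{-j}$ in a sufficiently large system. Then $x=\psi_d=\iota\psi$, Step 2 is not needed, and the other steps are unchanged.

Without access to large dimensions the conclusion fails in every finite dimension $d\ge2$. To show this we use a *pair model*, in the spirit of [10, 11]. Fix $\theta\in(0,\pi/2)$ and put $p=1-\sin\theta$. An ontic state consists of two states $u_0,u_1$ at angle $\theta$, and a label which is $0$, $1$ or "both". Unitaries act on the two states.

For a given measurement, let $\pi_0,\pi_1$ be the two Born distributions. They satisfy $\sum_n\min(\pi_0,\pi_1)\ge p$. The label "both" responds with the distribution $\pi$ proportional to $\min(\pi_0,\pi_1)$. The label $j$ responds with $(\pi_j-p\pi)/(1-p)$, which is nonnegative.

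To prepare $\psi$, choose $j\in\{0,1\}$ at random, set $u_j=\psi$, and draw the other state uniformly at angle $\theta$ from $\psi$. Use the label "both" with probability $p$ and the label $j$ otherwise. The model is exact and has zero memory. If $\psi$ is uniformly random and the label is "both", then $u_0$ and $u_1$ are equally likely to be $\psi$, so a readout must answer "?". Its success is at most $\sin\theta$, which can be made as small as we like.

Ontic indifference does still give pairwise non-overlap in finite dimension. In [3] this is proved, without an ancilla, only for states that are far enough apart, but a doubling argument removes the restriction. Assume an exact model with one distribution per state, and assume that unitaries fixing $|0\rangle$ leave $\mu_0$-almost every ontic state fixed.

Markov kernels cannot decrease overlap and unitaries are invertible, so the overlap of two states depends only on their angle. Suppose $|0\rangle$ overlaps with a state $\psi$ at angle $\theta\in(0,\pi/2)$, and let $\nu=\min(\mu_0,\mu_\psi)$. If $V$ fixes $|0\rangle$, then $\nu=\nu\Gamma_V\le\mu_{V\psi}$, as observed in [12]. So $\psi$ overlaps with $V\psi$. Taking $V$ to be a phase shift on the complement of $|0\rangle$, we find overlap at every angle up to $\min(2\theta,\pi-2\theta)$. Repeating this gives overlap at $\pi/4$ and then at $\pi/2$, which is impossible. By Sec. 3, this conclusion cannot in general be strengthened to a readout.

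## 7 Violating forgetfulness

Some limit on the memory is necessary even for exact models in infinite dimension. Fix two states $\psi_0,\psi_1$ at angle $\theta$, and use the pair model. Prepare $\psi_j$ by setting $(u_0,u_1)=(\psi_0,\psi_1)$, with the label "both" with probability $p$ and the label $j$ otherwise. Let every other state be its own ontic state.

This model is exact for every sequence of unitaries followed by a measurement. Yet $\psi_0$ and $\psi_1$ have overlap $p$. It escapes Theorem 1 because, when $U$ is applied to $\psi_0$, the ontic state also records $U\psi_1$.

For inexact models, memory of order $N$ is already enough to hide the quantum state. We use the familiar simulation by nets (see [13]). Fix $\varepsilon\in(0,1)$. Let $\Lambda$ consist of the finitely supported vectors whose components have rational real and imaginary parts. A nonzero $\lambda$ responds by the Born rule for $\lambda/\|\lambda\|$, and the zero vector responds arbitrarily. Prepare $\psi$ by choosing a fixed $\lambda$ with $\|\lambda\|\le1$ and $\|\lambda-\psi\|\le\varepsilon/2$.

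For each $S$, fix a rational $\varepsilon/2$-net of the unit ball of $\mathcal H_S$ with at most $(C/\varepsilon)^{2N}$ points. Let $\Gamma_U$ apply $U$ and then round the component in $\mathcal H_S$ to the nearest point of the net, breaking ties in a fixed order. Then $\|\lambda'-U\psi\|\le\varepsilon$, so the model has error $\varepsilon$ in the sense of Sec. 2. For a given preparation and a given $S$, the ontic state $\lambda'$ is specified by a point of the net. Hence

$$
m(N)\le2N\log(C/\varepsilon).
$$

But $\Lambda$ is countable. So any function of $\lambda$ has probability zero of returning $\psi$, for all but countably many $\psi$.

For small positive error, the threshold for the memory is therefore of order exactly $N$. Below this order, every state can be read with probability near one. At this order, there are models in which all but countably many states can never be read.

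## 8 Previous work and discussion

The difference between pairwise singular measures and measures separated by one measurable function is classical. Mauldin, Preiss and von Weizsäcker [14] call the second property complete orthogonality. Hermens [5] discusses the corresponding difference between $\psi$-ontic and $\psi$-determinate models. Theorem 1 shows that the stronger property follows from unitary dynamics and forgetfulness once the dimension is unbounded.

Leifer [7] reviews the earlier $\psi$-ontology theorems. Besides [2, 3], they include results based on free choice [15] and on continuity [12]. Without such assumptions, overlapping models exist in every finite dimension [10, 11], although their overlaps are limited [16, 17, 18]. Montina showed that Markovian dynamics requires as many real ontic variables as the quantum state has [19]. He also linked the reality of the quantum state to communication complexity [20].

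The closest result is that of Saha, Ray, Manna and Leifer [4]. The observation that dynamics and large dimension can replace the earlier auxiliary assumptions is theirs. Their inequalities allow for noise through sums of exclusion errors, but their $\psi$-ontology theorem concerns exact models with one distribution per state, and its conclusion is pairwise. We obtain one function that works for all states, allow the distributions to depend on the preparation, and find the optimal probability at any fixed error.

In two respects we ask for more than earlier work. We need measurability in the settings $U$ and $W$, which [4] does not. We also take $\lambda$ to determine outcome probabilities, whereas [3] needs it to determine only which outcomes are possible.

The localizers draw on ideas from communication complexity. The test in Lemma 7 is a version of the vector in subspace problem studied by Raz [21] and by Klartag and Regev [9]. Lemma 3 exploits the difficulty of controlling inner products of size $N^{-1/2}$. The same difficulty underlies the lower bounds of Chakrabarti and Regev [22] and of Montanaro [13].

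For exact models with one distribution per state, Theorem 1 also describes the dynamics. If $\lambda$ is drawn from $\mu_\psi$ and $\lambda'$ from $\Gamma_U(\cdot|\lambda)$, then almost surely $\Psi(\lambda)=\psi$ and $\Psi(\lambda')=U\psi$. Hence

$$
\Psi(\lambda')=U\,\Psi(\lambda).
$$

Every such model thus contains a wavefunction that evolves unitarily, possibly accompanied by further variables. The readout is a mathematical function of $\lambda$, and it does not correspond to a measurement that could be performed.

Two questions are left open. We do not know whether success $1-\varepsilon$ holds for all memories of order $o(N)$. Nor do we know the largest memory for which the conclusion of Theorem 1 holds in exact models.
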